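\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,parskip,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Td}{\mathbb{T}^d}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dif}{\,\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[MFG of Controls by First Variation]
{Potential Mean Field Games of Controls: Existence and Uniqueness by First Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Graber, Mullenix and Pfeiffer proved that a potential mean field game of controls with local coupling and degenerate diffusion has a weak solution, which is unique except for the value function where the density vanishes. We give a short, self-contained proof under slightly weaker assumptions. We minimize one convex functional over subsolutions of the Hamilton-Jacobi equation and define the density and the flux by explicit formulas. One variation of the minimizer yields the Fokker-Planck equation and closes the duality gap, and a second one yields uniqueness of the value function. The proof uses neither a duality theorem nor viscosity solutions.
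\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

Mean field games (MFG) describe Nash equilibria in a continuum of small players. The theory is due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. In a mean field game of controls, a player's cost depends on the actions of the others as well as on their positions. Existence results for such games include those of Gomes and Voskanyan \cite{GV}, of Cardaliaguet and Lehalle \cite{CL} and, for uniformly parabolic potential games with a price, of Bonnans, Hadikhanloo and Pfeiffer \cite{BHP}.

This article concerns the following system on $Q=\Td\times(0,T)$, in which the matrix $A(x)\geq 0$ may degenerate:
\begin{equation} \label{eq:MFGC}
\left\{
\begin{array}{cl}
(i)& -\partial_t u - A_{ij}\partial_{ij} u + H(x, Du + \phi^\intercal P) = f(x,m),\\[0.3em]
(ii)& \partial_t m - \partial_{ij}(A_{ij}m) + \nabla \cdot w = 0,\\[0.3em]
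(iii)& P(t) = \Psi \big( \int_{\Td} \phi(x)w(x,t) \dif x \big),\\[0.3em]
(iv)& w = - m\, D_\xi H(x,Du + \phi^\intercal P),\\[0.3em]
(v)& m(0) = m_0, \quad u(T) = u_T.
\end{array}\right.
\end{equation}
Here $u$ is the value function, $m$ is the density of players and $w$ is their flux. A player at $x$ who chooses the drift $v$ pays $H^*(x,-v)$ for moving, pays $f(x,m)$ for congestion, and buys the quantity $\phi(x)v\in\R^k$ at the price $P(t)$. By $(iii)$, the price responds to the total demand.

Graber, Mullenix and Pfeiffer \cite[Theorem 4.2]{GMP} proved existence and uniqueness of weak solutions to \eqref{eq:MFGC}. They follow a scheme developed in \cite{C,CG} and, for degenerate diffusions, by Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT}. The pair $(m,w)$ comes from the Fenchel-Rockafellar theorem, after conjugate functionals have been computed on a space of measures. The dual problem, posed on smooth functions, is relaxed, and the relaxation is shown to preserve its value. A minimizing sequence is then replaced by viscosity solutions, which are bounded by means of the comparison principle, Ishii's theorem relating viscosity and distributional solutions, and the integral estimates of \cite{CGPT}. Uniqueness of $u$ rests on a family of problems starting at intermediate times. We know of no other proof in this generality. The recent monotone operator method of Gomes and \"U\c{c}er \cite{GU} handles non-separable Hamiltonians, but without diffusion or price.

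The proof given here works with distributional subsolutions from the start. It has three ingredients.
\begin{enumerate}
\item Let $(u,P,\gamma)$ solve the relaxed problem, where $\gamma$ is the right-hand side of the Hamilton-Jacobi (HJ) inequality. We \emph{define} $m$ by $f(x,m)=\gamma$ and $w$ by \eqref{eq:MFGC}$(iv)$. Moving $(u,P)$ along a segment towards a regular pair shows at once that $(m,w)$ solves the Fokker-Planck equation and that the duality gap is at most zero (Proposition \ref{prop:variation}).
\item The opposite inequality follows by mollifying $u$ and applying Fatou's lemma (Lemma \ref{lem:gap}).
\item If $\bar u\geq u$ is another subsolution, then $u+\frac tT(\bar u-u)$ is a subsolution with the smaller right-hand side $\gamma-\frac1T(\bar u-u)$. Minimality forces $\bar u=u$ where $m>0$ (Proposition \ref{prop:comparison}).
\end{enumerate}
The duality theorem, the smooth problem, viscosity solutions and the intermediate-time problems are thus not needed. The product $um$ never appears, so the restrictions on the exponents made in \cite{GMP} for constant $A$ can be dropped. Higher integrability of $u$ plays no role in (1)--(3). Since it belongs to the definition of solution in \cite{GMP}, we prove it separately (Lemma \ref{lem:integrability}). Apart from elementary convexity, integration theory and weak compactness, we quote only the Poincar\'e and Gagliardo-Nirenberg inequalities.

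Several ideas are borrowed. The two functionals, and the coercivity estimate obtained by testing with $m_0$, come from \cite{CGPT,GMP}. Writing the duality gap as a sum of Fenchel-Young terms is standard; see \cite{OPS}, which also studies distributional subsolutions in depth in the first order case. Reading the density off a minimizing value function is familiar for stationary problems \cite{E,AAG}. One-sided variations are a known tool for convex integrals without an upper growth bound; see \cite{DM,KK} on that subject. Maxima of subsolutions are used for uniqueness in \cite{CGPT}, and a first order counterpart of the conclusion of (3) appears in \cite{GU}. What we add is the two variations (1) and (3), and the shorter route that they allow.

Section \ref{sec:duality} introduces the two functionals and proves (2). Section \ref{sec:hj} treats the minimization over subsolutions, including (1) and (3). The main theorem is stated and deduced in Section \ref{sec:existence}. We do not revisit the Sobolev regularity results of \cite[Section 5]{GMP}, which need further hypotheses.

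\subsection{Notation}

We write $\Td=\R^d/\mathbb Z^d$ and sum over repeated indices. The exponent conjugate to $a$ is $a'$, and $\|\cdot\|_a$ is the $L^a$ norm on $Q$, $\Td$ or $(0,T)$, according to the context. A star denotes the Fenchel conjugate in the last variable. We set $a\vee b=\max(a,b)$ and $a_+=a\vee0$. Positive constants $c,C$ may change from line to line. Finally,
\[
Lu=-\partial_tu-A_{ij}\partial_{ij}u,\qquad W=L^1(0,T;W^{1,1}(\Td)),\qquad \cT=C_c^\infty(\Td\times[0,T)).
\]

\subsection{Assumptions}

Fix $q,r,s>1$ and put $p=q'$.
\begin{itemize}
\item[(H1)] (Couplings) The function $f\colon\Td\times[0,\infty)\to\R$ is continuous, strictly increasing in $m$, and satisfies $f(x,0)=0$ and
\[
cm^{q-1}-C\leq f(x,m)\leq Cm^{q-1}+C.
\]
We have $\Psi=D\Phi$, where $\Phi\in C^1(\R^k)$ is convex, $\Phi(0)=0$ and $\Phi(z)\leq C|z|^s+C$. The map $\phi\colon\Td\to\R^{k\times d}$ is continuous. If $s'<r$, then $\phi$ is constant and $\Phi(z)\geq c|z|^s-C$.
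\item[(H2)] (Hamiltonian) $H$ and $D_\xi H$ are continuous on $\Td\times\R^d$, $H$ is convex in $\xi$, and
\[
c|\xi|^r-C\leq H(x,\xi)\leq C|\xi|^r+C.
\]
\item[(H3)] (Diffusion) $A$ is Lipschitz on $\Td$, with symmetric nonnegative values.
\item[(H4)] (Data) $u_T\in C^2(\Td)$, and $m_0\in C^1(\Td)$ is positive with integral $1$.
\item[(H5)] (Exponents) Either $A$ is constant or $\min(r,s')\geq p$.
\end{itemize}

If $s'<r$, put $\tilde r=s'$. Otherwise fix any $\tilde r\in(1,r]$. Then set $\tilde p=\min(p,s'/\tilde r)\geq 1$ and
\begin{equation} \label{eq:kappa}
\kappa=\frac{\tilde r\tilde p(1+d)}{d-\tilde r(\tilde p-1)}\quad\text{if }\tilde p<1+\frac d{\tilde r},
\qquad \kappa=\infty\quad\text{if }\tilde p>1+\frac d{\tilde r}.
\end{equation}
If $\tilde p=1+d/\tilde r$, let $\kappa$ be any finite exponent.

\begin{remark}
The hypotheses of \cite{GMP} imply ours. There the last two conditions of (H1) are imposed whenever $\frac1s+\frac1{pr}<1$, which holds if $s'<r$. Strict monotonicity of $f$ is the strict convexity of its primitive used there. Their (H5) agrees with ours for non-constant $A$ and is more restrictive for constant $A$. In each of its four cases, their exponents $\tilde r$ and $\kappa$ are among those allowed above.
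\end{remark}

Let $F(x,m)=\int_0^mf(x,\tau)\dif\tau$ for $m\geq0$, and $F=+\infty$ for $m<0$. Since $f(x,\cdot)$ is an increasing bijection of $[0,\infty)$, with inverse $f^{-1}(x,\cdot)$, we have
\[
F^*(x,a)=\int_0^{a_+}f^{-1}(x,\tau)\dif\tau .
\]
Thus $F^*(x,\cdot)$ is convex and $C^1$, vanishes on $(-\infty,0]$, and is strictly increasing on $[0,\infty)$. For $m,a\geq0$ and $v\in\R^d$, the quantities $F(x,m)$, $F^*(x,a)$ and $H^*(x,v)$ obey two-sided bounds like the one in (H2), with exponents $q$, $p$ and $r'$ respectively. Also $\Phi^*\geq0$, $\Phi^*(P)\geq c|P|^{s'}-C$ and $\Phi(z)\geq\Psi(0)\cdot z$.

\section{Two problems and their duality gap} \label{sec:duality}

Let $u\in W$ and $h\in L^1(Q)$. The statement ``$Lu\leq h$, $u(T)\leq u_T$'' means that
\begin{equation} \label{eq:sub}
\iint_Q \big(u\,\partial_t\zeta+\partial_i(A_{ij}\zeta)\,\partial_ju\big)\leq\iint_Qh\zeta+\int_{\Td}u_T\,\zeta(T)
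\end{equation}
for all nonnegative $\zeta\in C_c^\infty(\Td\times(0,T])$. By density, $C^1$ test functions are also allowed. Take $\zeta=\omega(t)\vartheta(x)$ with $0\leq\vartheta\in C^1(\Td)$, and put
\[
b(t)=\int_{\Td}\big(h\vartheta-\partial_i(A_{ij}\vartheta)\,\partial_ju\big)\dif x .
\]
Then \eqref{eq:sub} says that $\int_{\Td}u(t)\vartheta-\int_t^Tb$ agrees a.e.\ with a nondecreasing function of $t$ that is at most $\int_{\Td}u_T\vartheta$. So $\int_{\Td}u(t)\vartheta$ has an essential limit $I_\vartheta(u)\in[-\infty,\infty)$ as $t\downarrow0$, and
\begin{equation} \label{eq:mean}
I_\vartheta(u)-\int_0^tb\ \leq\ \int_{\Td}u(t)\vartheta\ \leq\ \int_{\Td}u_T\vartheta+\int_t^Tb\qquad\text{for a.e.\ }t.
\end{equation}
We write $I(u)=I_{m_0}(u)$. This is the meaning of $\int_{\Td}u(0)m_0$.

Let $\cK$ be the set of $(u,P,\gamma)\in W\times L^{s'}(0,T;\R^k)\times L^p(Q)$ such that
\[
\gamma\geq0,\qquad \xi:=Du+\phi^\intercal P\in L^r(Q;\R^d),\qquad Lu\leq\gamma-H(x,\xi),\quad u(T)\leq u_T .
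\]
Note that $Du\in L^{\min(r,s')}$ for such a triple. The first problem is to minimize over $\cK$ the functional
\[
\cD(u,P,\gamma)=-I(u)+\int_0^T\Phi^*(P)+\iint_QF^*(x,\gamma)\ \in(-\infty,+\infty].
\]
The sign condition on $\gamma$ is only a normalization, since replacing $\gamma$ by $\gamma_+$ preserves both the HJ inequality and the cost.

Let $\cK_1$ be the set of $(m,w)\in L^1(Q)\times L^1(Q;\R^d)$ with $m\geq0$ that solve \eqref{eq:MFGC}$(ii)$ with $m(0)=m_0$, that is,
\begin{equation} \label{eq:FP}
\iint_Q\big(m\,L\zeta-w\cdot D\zeta\big)=\int_{\Td}\zeta(0)m_0\qquad\text{for all }\zeta\in\cT.
\end{equation}
For $\vartheta\in C^2(\Td)$ and a.e.\ $t$, this gives
\begin{equation} \label{eq:mT}
\int_{\Td}\vartheta\,m(t)=\int_{\Td}\vartheta\,m_0+\int_0^t\!\!\int_{\Td}\big(mA_{ij}\partial_{ij}\vartheta+w\cdot D\vartheta\big).
\end{equation}
In particular $m(t)$ has mass $1$. The right-hand side at $t=T$ defines $\int_{\Td}\vartheta\,m(T)$. With $z_w(t)=\int_{\Td}\phi\,w(t)$, the second problem is to minimize over $\cK_1$ the functional
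\[
\cB(m,w)=\iint_Q\Big(mH^*\big(x,-\tfrac wm\big)+F(x,m)\Big)+\int_0^T\Phi(z_w)+\int_{\Td}u_T\,m(T)\ \in(-\infty,+\infty].
\]
Where $m=0$, the term $mH^*(x,-w/m)$ is $0$ if $w=0$ and $+\infty$ otherwise.

Suppose that $\cB(m,w)<\infty$. Then $m\in L^q$ and $w=mv$ with $m|v|^{r'}\in L^1$. Moreover,
\begin{equation} \label{eq:w}
w\in L^{\frac{r'q}{r'+q-1}}(Q),\qquad w\in L^{r'}(0,T;L^1(\Td)),\qquad z_w\in L^s(0,T).
\end{equation}
The first two claims follow from H\"older's inequality for $|w|=m^{1/r}(m|v|^{r'})^{1/r'}$, applied on $Q$ and on $\Td$ respectively. The third follows from the second if $s'\geq r$, and from the lower bound on $\Phi$ if $s'<r$.

\begin{remark} \label{rem:uT}
We can reduce to $u_T=0$. Replace $u$ by $u-u_T$, and replace $H$ by $H(x,\xi+Du_T)-A_{ij}\partial_{ij}u_T$, which again satisfies (H2). The HJ inequality and \eqref{eq:MFGC}$(iv)$ are preserved, while $mH^*(x,-w/m)$ increases by $mA_{ij}\partial_{ij}u_T+w\cdot Du_T$. By \eqref{eq:mT}, $\cB$ decreases by the constant $\int_{\Td}u_Tm_0$, and $\cD$ increases by the same constant. The identity \eqref{eq:energy} below is preserved for the same reason.
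\end{remark}

\emph{Until the end of Section \ref{sec:hj} we take $u_T=0$, and the weak inequality $Lu\leq h$ always includes the condition $u(T)\leq0$.}

Fix smooth probability densities $\chi^1$ and $\chi^2$, compactly supported in the unit ball of $\R^d$ and in $(0,1)$ respectively. For small $\varepsilon>0$ let $\chi_\varepsilon(y,\tau)=\varepsilon^{-d-1}\chi^1(y/\varepsilon)\chi^2(\tau/\varepsilon)$. We extend each $g\in L^1(Q)$ by zero for $t>T$ and set
\[
g_\varepsilon(x,t)=\iint\chi_\varepsilon(y,\tau)\,g(x+y,t+\tau)\dif y\dif\tau .
\]
The kernel looks strictly forward in time, so $g_\varepsilon\in\cT$. The next lemma contains the classical commutator estimate (compare \cite[Lemma II.1]{DL}).

\begin{lemma} \label{lem:smooth}
Let $Lu\leq h$ and $Du\in L^a(Q)$, where $1\leq a<\infty$. Then $Lu_\varepsilon\leq h_\varepsilon+R_\varepsilon$ pointwise in $Q$, where $R_\varepsilon\to0$ in $L^a(Q)$, and $R_\varepsilon=0$ if $A$ is constant. Moreover, $\int_{\Td}u_\varepsilon(0)m_0\to I(u)$.
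\end{lemma}

\begin{proof}
Testing \eqref{eq:sub} with $\chi_\varepsilon(\cdot-x,\cdot-t)$ gives the inequality, with
\[
R_\varepsilon(x,t)=\iint K_j\,\partial_ju(x+y,t+\tau)\dif y\dif\tau,\qquad
K_j=\partial_{y_i}\big[(A_{ij}(x)-A_{ij}(x+y))\chi_\varepsilon(y,\tau)\big].
\]
The kernel $K_j$ is bounded by $C\varepsilon^{-d-1}$, is supported in $\{|y|\leq\varepsilon,\ 0\leq\tau\leq\varepsilon\}$, and has integral zero. We may therefore subtract $\partial_ju(x,t)$ from $\partial_ju(x+y,t+\tau)$, which yields
\[
\|R_\varepsilon\|_a\leq C\sup_{|y|\leq\varepsilon,\ 0\leq\tau\leq\varepsilon}\|Du(\cdot+y,\cdot+\tau)-Du\|_a\to0 .
\]
Next, $\|u(\cdot+y,\tau)-u(\cdot,\tau)\|_1\leq|y|\,\|Du(\tau)\|_1$. Hence $\int_{\Td}u_\varepsilon(0)m_0$ differs by at most $C\int_0^\varepsilon\|Du(\tau)\|_1\dif\tau$ from $\int\varepsilon^{-1}\chi^2(\tau/\varepsilon)\big(\int_{\Td}u(\tau)m_0\big)\dif\tau$, and the latter tends to $I(u)$.
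\end{proof}

\begin{lemma} \label{lem:gap}
For all $(u,P,\gamma)\in\cK$ and $(m,w)\in\cK_1$ we have $\cD(u,P,\gamma)+\cB(m,w)\geq0$. If equality holds, then almost everywhere
\begin{equation} \label{eq:relations}
\gamma=f(x,m),\qquad w=-mD_\xi H(x,Du+\phi^\intercal P),\qquad P=\Psi(z_w).
\end{equation}
\end{lemma}

\begin{proof}
We may assume that both costs are finite. Write $w=mv$, $\xi=Du+\phi^\intercal P$ and $g=H(x,\xi)$. Then $Du_\varepsilon=\xi_\varepsilon-\phi_\varepsilon^\intercal P_\varepsilon$, where $\phi$ is mollified in space and $P$ in time. Taking $\zeta=u_\varepsilon$ in \eqref{eq:FP} and using Lemma \ref{lem:smooth}, we get
\[
\int_{\Td}u_\varepsilon(0)m_0+\iint_Qm\,(g_\varepsilon+v\cdot\xi_\varepsilon)
\leq\iint_Qm\,(\gamma_\varepsilon+R_\varepsilon)+\int_0^TP_\varepsilon\cdot\int_{\Td}\phi_\varepsilon w .
\]
On the right, $\gamma_\varepsilon+R_\varepsilon\to\gamma$ in $L^p$ by (H5), and $P_\varepsilon\to P$ in $L^{s'}$. Also $\int_{\Td}\phi_\varepsilon w\to z_w$ in $L^s$. Indeed, either $\phi_\varepsilon=\phi$, or $s\leq r'$ and we use \eqref{eq:w} and the uniform convergence of $\phi_\varepsilon$. On the left, the inequalities of Jensen and Young give
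\[
g_\varepsilon+v\cdot\xi_\varepsilon\geq c|\xi_\varepsilon|^r-C+v\cdot\xi_\varepsilon\geq-C(1+|v|^{r'}).
\]
Since $m(1+|v|^{r'})\in L^1$, Fatou's lemma applies along a sequence for which $g_\varepsilon$ and $\xi_\varepsilon$ converge a.e. We obtain
\[
I(u)+\iint_Qm\big(H(x,\xi)+v\cdot\xi\big)\leq\iint_Qm\gamma+\int_0^TP\cdot z_w .
\]
By the definitions of $\cD$ and $\cB$, this is the same as
\begin{align*}
\cD(u,P,\gamma)+\cB(m,w)\geq{}&\iint_Q\big(F(x,m)+F^*(x,\gamma)-m\gamma\big)\\
&+\iint_Qm\big(H(x,\xi)+H^*(x,-v)+v\cdot\xi\big)
+\int_0^T\big(\Phi(z_w)+\Phi^*(P)-P\cdot z_w\big).
\end{align*}
The three integrands are nonnegative. As $F^*$, $H$ and $\Phi$ are differentiable, they vanish only where the three respective relations in \eqref{eq:relations} hold.
\end{proof}

\section{Minimization over subsolutions of the HJ equation} \label{sec:hj}

We first record two properties of subsolutions. We then find a minimizer of $\cD$ and carry out the two variations.

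\subsection{Maxima and integrability of subsolutions}

The following is a form of Kato's inequality.

\begin{lemma} \label{lem:max}
If $Lu_1\leq h_1$ and $Lu_2\leq h_2$, then
\[
L(u_1\vee u_2)\leq h_1\one_{\{u_1>u_2\}}+h_2\one_{\{u_1\leq u_2\}}.
\]
In particular, if $(u_1,P,\gamma)$ and $(u_2,P,\gamma)$ belong to $\cK$, so does $(u_1\vee u_2,P,\gamma)$.
\end{lemma}

\begin{proof}
Let $G$ be smooth and convex, with $G=0$ on $(-\infty,0]$ and $G'=1$ on $[1,\infty)$. Put $y=u_1-u_2$. Since $G''A\geq0$ and $0\leq G'\leq1$, Lemma \ref{lem:smooth} with $a=1$ gives
\begin{align*}
L\big(u_{2,\varepsilon}+G(y_\varepsilon)\big)&\leq G'(y_\varepsilon)Lu_{1,\varepsilon}+(1-G'(y_\varepsilon))Lu_{2,\varepsilon}\\
&\leq G'(y_\varepsilon)h_{1,\varepsilon}+(1-G'(y_\varepsilon))h_{2,\varepsilon}+|R_{1,\varepsilon}|+|R_{2,\varepsilon}|.
\end{align*}
The function $u_{2,\varepsilon}+G(y_\varepsilon)$ lies in $\cT$, so this also holds in the sense of \eqref{eq:sub}. As $\varepsilon\to0$, that function converges in $W$ and the last line converges in $L^1$. Hence $L(u_2+G(y))\leq G'(y)h_1+(1-G'(y))h_2$. Now replace $G$ by $G(n\,\cdot)/n$ and let $n\to\infty$, using dominated convergence. The last assertion follows because $D(u_1\vee u_2)$ equals $Du_1$ on $\{u_1>u_2\}$ and $Du_2$ elsewhere.
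\end{proof}

The next lemma serves only to place the value function in $L^\kappa$. The integrability of $u_+$ is due to \cite{CGPT}. We derive it from a single level set inequality, in the manner of Stampacchia \cite{S}.

\begin{lemma} \label{lem:integrability}
Let $(u,P,\gamma)\in\cK$ with $I(u)>-\infty$. Then there is $\bar u\in L^\kappa(Q)$ such that $\bar u\geq u$ and $(\bar u,P,\gamma)\in\cK$.
\end{lemma}

\begin{proof}
Constants may depend on $(u,P,\gamma)$. Put $\nu=1+\tilde r/d$ and $\lambda=\tilde r+\tilde r/d>\nu$. The Gagliardo-Nirenberg inequality \cite{N} states that
\begin{equation} \label{eq:GN}
\|\psi\|_\lambda^\lambda\leq C\|D\psi\|_{\tilde r}^{\tilde r}\,\|\psi\|_1^{\tilde r/d}+C\|\psi\|_1^\lambda\qquad\text{for }\psi\in W^{1,\tilde r}(\Td).
\end{equation}

\textbf{Step 1 [Level sets].} Since $1<\tilde r\leq r$, (H2) and Young's inequality give
\[
\gamma-H(x,Du+\phi^\intercal P)-\partial_iA_{ij}\,\partial_ju\leq g-c|Du|^{\tilde r},\qquad g:=C(1+\gamma+|P|^{\tilde r})\in L^{\tilde p}(Q).
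\]
For $\ell\geq0$, apply Lemma \ref{lem:max} to $u-\ell$ and $0$, and then use \eqref{eq:mean} with $\vartheta=1$. For a.e.\ $t$,
\begin{equation} \label{eq:level0}
\int_{\Td}(u(t)-\ell)_++c\int_t^T\!\!\int_{\Td}|D(u-\ell)_+|^{\tilde r}\leq E(\ell):=\iint_{\{u>\ell\}}g .
\end{equation}
Integrating \eqref{eq:GN} in time and using $E\leq\|g\|_1$, we find
\begin{equation} \label{eq:level}
\iint_Q(u-\ell)_+^\lambda\leq CE(\ell)^\nu\qquad\text{for all }\ell\geq0 .
\end{equation}

\textbf{Step 2 [$u_+\in L^\kappa$].} If $\tilde p=1$, then $\kappa=\lambda$ and we take $\ell=0$. Otherwise let $\beta=\nu/\tilde p'$.

If $\tilde p<1+d/\tilde r$, then $\beta<1$ and $\kappa=\lambda/(1-\beta)$. Thus $\kappa=\lambda+\nu\alpha$ with $\alpha=\kappa/\tilde p'$. For $N>0$ let $\psi=\min(u_+,N)$ and
\[
Y=\iint_Qg\psi^\alpha=\alpha\int_0^N\ell^{\alpha-1}E(\ell)\dif\ell .
\]
Note that $\ell^\alpha E(\ell)\leq Y$ for $\ell\leq N$. By scaling, $\psi^\kappa=C\int_0^N(\psi-\ell)_+^\lambda\,\ell^{\nu\alpha-1}\dif\ell$. So \eqref{eq:level} and H\"older's inequality give
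\[
\iint_Q\psi^\kappa\leq C\int_0^N\big(\ell^\alpha E(\ell)\big)^\nu\,\frac{\mathrm d\ell}\ell\leq CY^\nu\leq C\Big(\iint_Q\psi^\kappa\Big)^\beta,
\]
with $C$ independent of $N$. We conclude by letting $N\to\infty$. If $\tilde p=1+d/\tilde r$, the same argument with exponents slightly below $\tilde p$ gives every finite $\kappa$.

If $\tilde p>1+d/\tilde r$, then $\beta>1$. By \eqref{eq:level} and H\"older's inequality, the measure $\mu(\ell)$ of $\{u>\ell\}$ satisfies $\delta^\lambda\mu(\ell+\delta)\leq C_0\,\mu(\ell)^\beta$ for $\delta>0$. Define $\ell_0=0$ and $\ell_{n+1}=\ell_n+\big(2C_0(2^{-n}T)^{\beta-1}\big)^{1/\lambda}$. By induction $\mu(\ell_n)\leq2^{-n}T$, so $u\leq\sup_n\ell_n<\infty$ a.e.

\textbf{Step 3 [The negative part].} If $s'\geq r$, the function $\hat u(t)=-C\int_t^T(1+|P|^r)$ is bounded, and $(\hat u,P,\gamma)\in\cK$ for large $C$ by (H2). We take $\bar u=u\vee\hat u$ and apply Lemma \ref{lem:max}.

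If $s'<r$, then $\tilde p=1$ and $\kappa=\lambda$. By \eqref{eq:level0} and the lower bound in \eqref{eq:mean},
\[
\int_{\Td}|u(t)|m_0=2\int_{\Td}u_+(t)m_0-\int_{\Td}u(t)m_0\leq C\qquad\text{for a.e.\ }t.
\]
Since $m_0\geq c$, integrating \eqref{eq:GN} in time gives $u\in L^\lambda(Q)$, and we take $\bar u=u$.
\end{proof}

\subsection{Existence of a minimizer}

\begin{proposition} \label{prop:minimizer}
The infimum of $\cD$ over $\cK$ is finite. It is attained at a triple with $u\in L^\kappa(Q)$.
\end{proposition}

\begin{proof}
The triple $(0,\Psi(0),C)$ lies in $\cK$ for large $C$ and has finite cost. Let $(u_n,P_n,\gamma_n)$ be a minimizing sequence with costs bounded above, and let $\xi_n=Du_n+\phi^\intercal P_n$.

\textbf{Step 1 [Bounds].} Use \eqref{eq:mean} with $\vartheta=m_0\geq c$. The corresponding function $b_n$ satisfies
\[
b_n(t)\leq e_n(t)-c\|\xi_n(t)\|_r^r,\qquad e_n(t):=C\int_{\Td}\big(1+\gamma_n+|Du_n|\big)\dif x .
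\]
Since $I(u_n)\leq\int_0^Tb_n$ and $|Du_n|\leq|\xi_n|+C|P_n|$, we have
\[
\cD(u_n,P_n,\gamma_n)\geq c\big(\|\xi_n\|_r^r+\|P_n\|_{s'}^{s'}+\|\gamma_n\|_p^p\big)-C\big(1+\|\xi_n\|_r+\|P_n\|_{s'}+\|\gamma_n\|_p\big).
\]
Hence the infimum is finite, these three norms are bounded, and so is $\|Du_n\|_{\tilde r}$. By H\"older's inequality, $\int_0^te_n\leq Ct^\delta$ for some $\delta>0$. Also $I(u_n)\geq-C$, because $F^*$ and $\Phi^*$ are nonnegative. Now \eqref{eq:mean} gives
\begin{equation} \label{eq:meanbound}
-C\leq I(u_n)-Ct^\delta\leq\int_{\Td}u_n(t)m_0\leq C\qquad\text{for a.e.\ }t.
\end{equation}
Poincar\'e's inequality $\|\psi-\int_{\Td}\psi m_0\|_{\tilde r}\leq C\|D\psi\|_{\tilde r}$ on $\Td$ then bounds $u_n$ in $L^{\tilde r}(Q)$.

\textbf{Step 2 [Passage to the limit].} Along a subsequence, $u_n$, $Du_n$, $P_n$, $\gamma_n$ and $\xi_n$ converge weakly in these spaces to $u$, $Du$, $P$, $\gamma$ and $Du+\phi^\intercal P$. The functionals $\int\Phi^*(P)$, $\iint F^*(x,\gamma)$ and, for a test function $\zeta\geq0$, $\iint\zeta H(x,\xi)$ are convex, and lower semicontinuous by Fatou's lemma. So they are weakly lower semicontinuous. In particular \eqref{eq:sub} passes to the limit, and $(u,P,\gamma)\in\cK$. Averaging \eqref{eq:meanbound} over $(0,\tau)$ gives
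\[
\limsup_{n\to\infty}I(u_n)\leq\frac1\tau\int_0^\tau\!\!\int_{\Td}u\,m_0+C\tau^\delta,
\]
and the right-hand side tends to $I(u)$ as $\tau\downarrow0$. Thus $(u,P,\gamma)$ is a minimizer. Finally, replacing $u$ by the function $\bar u\geq u$ of Lemma \ref{lem:integrability} does not increase $\cD$.
\end{proof}

\subsection{Two variations}

The usual variation $u+\theta\zeta$ changes $H(x,\xi)$ by a term of order $\theta|\xi|^{r-1}$, which need not lie in $L^p$. We move \emph{towards} $\zeta$ instead, so that convexity supplies the upper bound we need.

\begin{proposition} \label{prop:variation}
Let $(u,P,\gamma)$ minimize $\cD$ over $\cK$, and define
\[
m=f^{-1}(x,\gamma),\qquad v=-D_\xi H(x,Du+\phi^\intercal P),\qquad w=mv .
\]
Then $(m,w)\in\cK_1$ and $\cD(u,P,\gamma)+\cB(m,w)\leq0$.
\end{proposition}

\begin{proof}
Let $\xi=Du+\phi^\intercal P$. By (H1), $0\leq m\in L^q$. By the definitions of $m$ and $v$,
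\begin{equation} \label{eq:fenchel}
m\gamma=F(x,m)+F^*(x,\gamma),\qquad H(x,\xi)+v\cdot\xi=-H^*(x,-v).
\end{equation}

\textbf{Step 1 [The competitors].} Take $\zeta\in\cT$ and $y\in L^\infty(0,T;\R^k)$. Put $\pi=\Psi(y)$ and $\eta=D\zeta+\phi^\intercal\pi$. The functions $\pi$, $\eta$ and $\Phi^*(\pi)=\pi\cdot y-\Phi(y)$ are bounded. For $\theta\in[0,1]$ set
\begin{gather*}
u^\theta=(1-\theta)u+\theta\zeta,\qquad P^\theta=(1-\theta)P+\theta\pi,\\
\gamma^\theta=(1-\theta)\big(\gamma-H(x,\xi)\big)+\theta L\zeta+H\big(x,(1-\theta)\xi+\theta\eta\big).
\end{gather*}
Since $L$ is linear, $Lu^\theta\leq\gamma^\theta-H(x,Du^\theta+\phi^\intercal P^\theta)$. The function $\gamma^\theta$ is convex in $\theta$, equals $\gamma$ at $\theta=0$, and is bounded at $\theta=1$. So $\gamma^\theta\leq\gamma+C$, and $(u^\theta,P^\theta,\gamma^\theta_+)\in\cK$. Minimality and the convexity of $\Phi^*$ give, for $\theta>0$,
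\begin{equation} \label{eq:quotient}
0\leq I(u)-\int_{\Td}\zeta(0)m_0+\int_0^T\big(\Phi^*(\pi)-\Phi^*(P)\big)+\iint_Q\Delta_\theta,
\end{equation}
where $\Delta_\theta=\big(F^*(x,\gamma^\theta)-F^*(x,\gamma)\big)/\theta$.

\textbf{Step 2 [The limit $\theta\downarrow0$].} Since $F^*(x,\cdot)$ is convex and nondecreasing, $F^*(x,\gamma^\theta)$ is convex in $\theta$. Thus, as $\theta\downarrow0$, the quotient $\Delta_\theta$ decreases from $\Delta_1\in L^1$ to
\[
\Delta_0=m\big(L\zeta-\gamma+H(x,\xi)-v\cdot(\eta-\xi)\big)=m\big(L\zeta-\gamma-v\cdot\eta-H^*(x,-v)\big).
\]
By monotone convergence, \eqref{eq:quotient} holds for $\theta=0$. In particular $\Delta_0\in L^1$. Since $v\cdot\eta+H^*(x,-v)\geq c|v|^{r'}-C$, it follows that $m|v|^{r'}\in L^1$, and hence $w\in L^1$. Each term of $\Delta_0$ is therefore integrable. Using \eqref{eq:fenchel}, we rearrange \eqref{eq:quotient} at $\theta=0$ as
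\begin{multline} \label{eq:key}
\cD(u,P,\gamma)+\iint_Q\big(mH^*(x,-v)+F(x,m)\big)+\int_0^T\big(\Phi(y)+\Psi(y)\cdot(z_w-y)\big)\\
\leq\iint_Q\big(m\,L\zeta-w\cdot D\zeta\big)-\int_{\Td}\zeta(0)m_0 .
\end{multline}

\textbf{Step 3 [Conclusion].} The right-hand side of \eqref{eq:key} is linear in $\zeta$ and bounded below, so it vanishes identically. This is \eqref{eq:FP}. Now take $y=z_w\one_{\{|z_w|\leq n\}}$. The last integrand on the left equals $\Phi(z_w)$ where $|z_w|\leq n$. Elsewhere it equals the integrable function $\Psi(0)\cdot z_w\leq\Phi(z_w)$. Monotone convergence as $n\to\infty$ gives $\cD(u,P,\gamma)+\cB(m,w)\leq0$.
\end{proof}

\begin{proposition} \label{prop:comparison}
Let $(u_1,P,\gamma)$ minimize $\cD$ over $\cK$, and let $(u_2,P,\gamma)\in\cK$. Then $u_2\leq u_1$ a.e.\ on $\{\gamma>0\}$.
\end{proposition}

\begin{proof}
Let $\bar u=u_1\vee u_2$, so that $(\bar u,P,\gamma)\in\cK$ by Lemma \ref{lem:max}, and put $u=(1-\frac tT)u_1+\frac tT\bar u$. Write \eqref{eq:sub} for $u_1$ with the test function $(1-\frac tT)\zeta$ and for $\bar u$ with $\frac tT\zeta$. Adding the two and using the convexity of $H$, we get
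\[
Lu\leq\gamma-\tfrac1T(\bar u-u_1)-H(x,Du+\phi^\intercal P).
\]
Hence $(u,P,\tilde\gamma)\in\cK$, where $\tilde\gamma=\big(\gamma-\frac1T(\bar u-u_1)\big)_+\leq\gamma$. Since $u\geq u_1$, we have $I(u)\geq I(u_1)$, so minimality gives $\iint_QF^*(x,\tilde\gamma)\geq\iint_QF^*(x,\gamma)$. As $F^*(x,\cdot)$ is strictly increasing on $[0,\infty)$, this forces $\tilde\gamma=\gamma$ a.e. That is, $\bar u=u_1$ a.e.\ on $\{\gamma>0\}$.
\end{proof}

\section{Existence and uniqueness of weak solutions} \label{sec:existence}

We return to a general terminal condition $u_T$.

\begin{definition} \label{def:weak}
A quadruple $(u,P,m,w)\in W\times L^{s'}(0,T;\R^k)\times L^q(Q)\times L^{\frac{r'q}{r'+q-1}}(Q;\R^d)$ with $m\geq0$ is a weak solution of \eqref{eq:MFGC} if:
\begin{itemize}
\item[(i)] $Du+\phi^\intercal P\in L^r(Q;\R^d)$ and $mH^*(x,-w/m)\in L^1(Q)$;
\item[(ii)] $Lu\leq f(x,m)-H(x,Du+\phi^\intercal P)$ and $u(T)\leq u_T$, in the sense of \eqref{eq:sub};
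\item[(iii)] $(m,w)$ satisfies \eqref{eq:FP};
\item[(iv)] the relations \eqref{eq:MFGC}$(iii)$ and \eqref{eq:MFGC}$(iv)$ are satisfied a.e.;
\item[(v)] we have
\begin{equation} \label{eq:energy}
\iint_Q\Big(mf(x,m)+mH^*\big(x,-\tfrac wm\big)\Big)+\int_0^TP\cdot z_w+\int_{\Td}u_T\,m(T)-I(u)=0 .
\end{equation}
\end{itemize}
\end{definition}

By (iv), $P\cdot z_w\geq\Psi(0)\cdot z_w$, so every summand in \eqref{eq:energy} is defined in $(-\infty,+\infty]$. The weak solutions of \cite[Definition 4.1]{GMP} are those above for which $u\in L^\kappa(Q)$. The condition $Du\in L^{\tilde r}$ listed there follows from (i). The next statement therefore contains \cite[Theorem 4.2]{GMP}, and gives uniqueness in a larger class.

\begin{theorem} \label{thm:main}
Assume (H1)--(H5). Then \eqref{eq:MFGC} has a weak solution with $u\in L^\kappa(Q)$. Any two weak solutions $(u_i,P_i,m_i,w_i)$, $i=1,2$, satisfy $m_1=m_2$, $w_1=w_2$ and $P_1=P_2$ a.e., and $u_1=u_2$ a.e.\ on $\{m_1>0\}$.
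\end{theorem}

We deduce it from the following characterization, which corresponds to \cite[Theorem 4.3]{GMP}.

\begin{theorem} \label{thm:equiv}
Both minima are attained, and $\min_{\cK}\cD=-\min_{\cK_1}\cB$. If $(u,P,\gamma)$ and $(m,w)$ are minimizers, then $\gamma=f(x,m)$ and $(u,P,m,w)$ is a weak solution. Conversely, if $(u,P,m,w)$ is a weak solution, then $(u,P,f(x,m))$ and $(m,w)$ are minimizers.
\end{theorem}

By Remark \ref{rem:uT}, it suffices to prove both theorems for $u_T=0$.

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The sum $\cD+\cB$ is nonnegative on $\cK\times\cK_1$ by Lemma \ref{lem:gap}, and it vanishes somewhere by Propositions \ref{prop:minimizer} and \ref{prop:variation}. This proves the first assertion, and shows that the pairs of minimizers are exactly the zeros of $\cD+\cB$.

Whenever $\gamma=f(x,m)$ and $P=\Psi(z_w)$, we have
\[
F(x,m)+F^*(x,\gamma)=mf(x,m),\qquad \Phi(z_w)+\Phi^*(P)=P\cdot z_w,
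\]
so $\cD+\cB$ equals the left-hand side of \eqref{eq:energy}. A weak solution thus gives a zero of $\cD+\cB$ in $\cK\times\cK_1$. Conversely, a zero satisfies \eqref{eq:relations} by Lemma \ref{lem:gap}, and hence \eqref{eq:energy}. It has the required integrability because $\cB$ is finite, see \eqref{eq:w}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence follows from Theorem \ref{thm:equiv}, applied to the minimizer of Proposition \ref{prop:minimizer}.

Given two weak solutions, Theorem \ref{thm:equiv} shows that $(u_1,P_1,f(x,m_1))$ and $(m_2,w_2)$ are minimizers. By the same theorem, $f(x,m_1)=f(x,m_2)$ and $(u_1,P_1,m_2,w_2)$ is a weak solution. Therefore
\[
m_1=m_2,\qquad w_2=-m_1D_\xi H(x,Du_1+\phi^\intercal P_1)=w_1,\qquad P_1=\Psi(z_{w_1})=P_2 .
\]
Finally, let $\gamma=f(x,m_1)$. Both $(u_1,P_1,\gamma)$ and $(u_2,P_1,\gamma)$ minimize $\cD$. Proposition \ref{prop:comparison}, used in both directions, gives $u_1=u_2$ a.e.\ on $\{\gamma>0\}=\{m_1>0\}$.
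\end{proof}

\begin{thebibliography}{CGPT15}

\bibitem[AAG23]{AAG} A.~M. Alharbi, Y.~Ashrafyan and D.~Gomes, \emph{A first-order mean-field game on a bounded domain with mixed boundary conditions}, arXiv:2305.15952 (2023).

\bibitem[BHP21]{BHP} J.~F. Bonnans, S.~Hadikhanloo and L.~Pfeiffer, \emph{Schauder estimates for a class of potential mean field games of controls}, Appl. Math. Optim. \textbf{83} (2021).

\bibitem[Car13]{C} P.~Cardaliaguet, \emph{Weak solutions for first order mean field games with local coupling}, arXiv:1305.7015 (2013).

\bibitem[CG15]{CG} P.~Cardaliaguet and P.~J. Graber, \emph{Mean field games systems of first order}, ESAIM Control Optim. Calc. Var. \textbf{21} (2015), 690--722.

\bibitem[CGPT15]{CGPT} P.~Cardaliaguet, P.~J. Graber, A.~Porretta and D.~Tonon, \emph{Second order mean field games with degenerate diffusion and local coupling}, NoDEA Nonlinear Differential Equations Appl. \textbf{22} (2015), 1287--1317.

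\bibitem[CL18]{CL} P.~Cardaliaguet and C.-A. Lehalle, \emph{Mean field game of controls and an application to trade crowding}, Math. Financ. Econ. \textbf{12} (2018), 335--363.

\bibitem[DL89]{DL} R.~J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. \textbf{98} (1989), 511--547.

\bibitem[DM09]{DM} M.~Degiovanni and M.~Marzocchi, \emph{On the Euler-Lagrange equation for functionals of the calculus of variations without upper growth conditions}, SIAM J. Control Optim. \textbf{48} (2009).

\bibitem[Eva03]{E} L.~C. Evans, \emph{Some new PDE methods for weak KAM theory}, Calc. Var. Partial Differential Equations \textbf{17} (2003), 159--177.

\bibitem[GMP20]{GMP} P.~J. Graber, A.~Mullenix and L.~Pfeiffer, \emph{Weak solutions for potential mean field games of controls}, arXiv:2010.09912 (2020).

\bibitem[GU26]{GU} D.~Gomes and M.~\"U\c{c}er, \emph{Existence and structure for first-order time-dependent mean-field games with local couplings}, arXiv:2606.28378 (2026).

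\bibitem[GV16]{GV} D.~Gomes and V.~Voskanyan, \emph{Extended deterministic mean-field games}, SIAM J. Control Optim. \textbf{54} (2016), 1030--1055.

\bibitem[HMC06]{HMC} M.~Huang, R.~P. Malham\'e and P.~E. Caines, \emph{Large population stochastic dynamic games: closed-loop McKean-Vlasov systems and the Nash certainty equivalence principle}, Commun. Inf. Syst. \textbf{6} (2006).

\bibitem[KK22]{KK} L.~Koch and J.~Kristensen, \emph{On the validity of the Euler-Lagrange system without growth assumptions}, arXiv:2203.00333 (2022).

\bibitem[LL07]{LL} J.-M. Lasry and P.-L. Lions, \emph{Mean field games}, Jpn. J. Math. \textbf{2} (2007), 229--260.

\bibitem[Nir59]{N} L.~Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) \textbf{13} (1959), 115--162.

\bibitem[OPS19]{OPS} C.~Orrieri, A.~Porretta and G.~Savar\'e, \emph{A variational approach to the mean field planning problem}, J. Funct. Anal. \textbf{277} (2019); arXiv:1807.09874.

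\bibitem[Sta65]{S} G.~Stampacchia, \emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus}, Ann. Inst. Fourier \textbf{15} (1965).

\end{thebibliography}
\end{document}
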